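\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title[A short proof of maximal H\"older regularity]{A short proof of maximal
H\"older regularity for non-autonomous Kolmogorov equations in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the smoothing, Schauder and Zygmund theorems of
Cerrai and Lunardi for time dependent Ornstein--Uhlenbeck operators in a Hilbert
space. To take $k$ derivatives we split $k$ independent scalar Gaussian variables
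off the noise. One Taylor expansion then bounds the derivatives of every order,
for data of every H\"older exponent. The Cameron--Martin formula, the evolution
law and interpolation inequalities are not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real separable Hilbert space and let $0<t\leq T$. This note concerns
the space regularity of the solution to the backward problem
\begin{equation}\label{Kolmogorov}
\begin{cases}
\partial_s u(s,x)+L(s)u(s,x)=\psi(s,x), & 0\leq s\leq t,\ x\in X,\\
u(t,x)=\varphi(x), & x\in X,
\end{cases}
\end{equation}
driven by the Ornstein--Uhlenbeck operators
\[
L(s)v(x)=\tfrac12\Tr\big(B(s)B^*(s)D^2v(x)\big)
+\langle A(s)x+f(s),\nabla v(x)\rangle .
\]
These are the formal generators of the stochastic equation
$dX_s=(A(s)X_s+f(s))\,ds+B(s)\,dW_s$. The operators $A(s)$ enter only through
their evolution operator $U(t,s)$. With
\[
m^x(t,s):=U(t,s)x+\int_s^tU(t,r)f(r)\,dr,\qquad
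Q(t,s):=\int_s^tU(t,r)B(r)B^*(r)U^*(t,r)\,dr,
\]
the transition operators are
\begin{equation}\label{P}
P_{s,t}\varphi(x):=\int_X\varphi(m^x(t,s)+y)\,\mathcal N_{0,Q(t,s)}(dy),
\qquad 0\leq s\leq t\leq T,
\end{equation}
where $\mathcal N_{0,Q}$ is the centered Gaussian measure with covariance $Q$.
The mild solution to \eqref{Kolmogorov} is
\begin{equation}\label{u}
u(s,x):=P_{s,t}\varphi(x)-\int_s^tP_{s,\sigma}\psi(\sigma,\cdot)(x)\,d\sigma .
\end{equation}

Cerrai and Lunardi \cite{CL} showed that $P_{s,t}$ turns bounded Borel functions
into smooth ones as soon as $\Lambda(t,s):=Q^{-1/2}(t,s)U(t,s)$ is everywhere
defined. Their main result \cite[Theorems 3.3 and 3.4]{CL} is that $u$ gains
$1/\theta$ derivatives over $\psi$ if
$\|\Lambda(t,s)\|\leq C_0(t-s)^{-\theta}$. That is, if $\psi$ is of class
$C^\alpha_b$ in space, $0\leq\alpha<1$, then $u(s,\cdot)$ is bounded in
$C^{\alpha+1/\theta}_b(X)$, provided $\varphi$ belongs to this space. A Zygmund
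space replaces the H\"older space when $\alpha+1/\theta$ is an integer. We prove
these results under the same hypotheses, and for every $\alpha\geq0$.

Schauder estimates for Ornstein--Uhlenbeck operators go back to \cite{DPL} in
finite dimension and to \cite{CDP} in Hilbert spaces; see also \cite{ABP}. The
heart of the proof in \cite{CL} is the estimate
\begin{equation}\label{key-intro}
\|D^kP_{s,t}\varphi\|_\infty\leq C(t-s)^{-\theta(k-\alpha)}
\|\varphi\|_{C^\alpha_b(X)},\qquad k\geq\alpha .
\end{equation}
It is obtained there from the Cameron--Martin formula, an induction on $k$ with
explicit polynomial weights, and an interpolation inequality between H\"older
norms that needs its own proof. De Fazio \cite{DF} extends the results to
regularity along subspaces, with the same induction. The most economical earlier
route that we know is found in the autonomous papers \cite{CL0,LR}. It also has
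three stages: a formula for the first derivative, the semigroup law to spread
higher derivatives over subintervals of time, and an interpolation argument for
H\"older data. For $\alpha=0$ and autonomous equations, Goldys and Peszat
\cite{GP} give a proof by Girsanov's theorem and multiple It\^o integrals.

Here a single identity replaces the three stages. Given unit vectors
$h_1,\ldots,h_k$, the assumption on $\Lambda$ lets us write a random vector with
law $\mathcal N_{0,Q(t,s)}$ as $Y+\eps\sum_i\xi_iU(t,s)h_i$, where
$Y,\xi_1,\ldots,\xi_k$ are independent, the $\xi_i$ are standard normal, and
$\eps$ is a constant multiple of $(t-s)^\theta$. Along these directions
$P_{s,t}$ is therefore a Gaussian convolution in $\R^k$, and
\begin{equation}\label{identity-intro}
D^kP_{s,t}\varphi(x)(h_1,\ldots,h_k)=\eps^{-k}\,
\E\Big[\xi_1\cdots\xi_k\,
\varphi\Big(m^x(t,s)+Y+\eps\sum_{i=1}^k\xi_iU(t,s)h_i\Big)\Big].
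\end{equation}
The weight $\xi_1\cdots\xi_k$ is orthogonal to all polynomials of degree less
than $k$, so Taylor's formula gives \eqref{key-intro}. The point is that the
expansion involves only a part of the noise, of size $\eps$. In infinite
dimension the whole noise may be much larger than $\eps$, and an expansion
around $m^x(t,s)$ would lose the sharp power of $t-s$.

The ingredients are classical. Splitting a Gaussian vector according to an
inequality between covariances is an old device, see e.g. \cite{An}. So are the
use of vanishing moments of a kernel against H\"older functions
\cite[Ch.~V]{St} and the derivative bounds for finite dimensional Gaussian
smoothing (e.g. \cite[Sect.~4.2]{Ra}). Reductions to low dimensional kernels
appear in \cite{ABP}, for diagonal operators, and in \cite{KP}, through averages
of random translations. We have not found in the literature the use of
\eqref{identity-intro} to prove \eqref{key-intro}. The argument is specific to
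Gaussian noise, whereas \cite{LR} also covers jumps.

Section 2 deals with $P_{s,t}$. In Section 3 we integrate in time, cutting the
integral at the usual point as in \cite{CL0,LR,CL}, and we treat the H\"older and
Zygmund cases together. Section 4 contains an example. No result of the above
papers is used in the proofs.

\subsection{Notations and assumptions}

We write $B_b(X)$ and $C_b(X)=C^0_b(X)$ for the bounded real functions on $X$
that are, respectively, Borel and continuous. The space $C^n_b(X)$ consists of
the functions with bounded and continuous Fr\'echet derivatives of orders
$0,\ldots,n$. Its norm is $\sum_{k=0}^n\|D^kv\|_\infty$, where $k$-linear forms
carry the operator norm. We set $\delta_hv(x):=v(x+h)-v(x)$.

To every $\beta>0$ we associate three numbers $n$, $\gamma$, $p$ by
\begin{equation}\label{ngp}
\beta=n+\gamma,\quad n\in\N\cup\{0\},\quad 0<\gamma\leq1,\qquad
p:=\begin{cases}1&\text{if }\gamma<1,\\ 2&\text{if }\gamma=1,\end{cases}
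\end{equation}
so that $p>\gamma$. Let $Z^\beta_b(X)$ be the space of all $v\in C^n_b(X)$ with
\[
\|v\|_{Z^\beta_b(X)}:=\|v\|_{C^n_b(X)}
+\sup_{h\neq0}\frac{\|\delta_h^pD^nv\|_\infty}{\|h\|^\gamma}<\infty .
\]
For $\beta\notin\N$ this is the H\"older space $C^\beta_b(X)$, and for
$\beta\in\N$ it is the Zygmund space. A function $v$ on $[0,t]\times X$ belongs
to $Z^{0,\beta}_b([0,t]\times X)$ if
$\sup_s\|v(s,\cdot)\|_{Z^\beta_b(X)}<\infty$ and
$(s,x)\mapsto D^kv(s,x)(h_1,\ldots,h_k)$ is continuous for $0\leq k\leq n$ and
all $h_i\in X$. For $\beta\notin\N$ this space is called
$C^{0,\beta}_b([0,t]\times X)$ in \cite{CL}.

We shall differentiate under the integral sign in the following situation: the
functions $v_\omega$ belong to $C^n_b(X)$, their norms have an integrable
majorant, and $\omega\mapsto v_\omega(x)$ is measurable for each $x$. By
dominated convergence $\int v_\omega\,\mu(d\omega)$ then belongs to $C^n_b(X)$,
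and its derivatives, evaluated at $h_1,\ldots,h_k$, are the integrals of those
of $v_\omega$. The integrands are measurable, since directional derivatives are
limits of difference quotients and operator norms are countable suprema.

The assumptions are those of \cite{CL}.

\begin{Hypothesis}\label{H1}
The family $\{U(t,s):0\leq s\leq t\leq T\}\subset\mathcal L(X)$ is a strongly
continuous evolution operator. The map $B:[0,T]\to\mathcal L(X)$ is bounded and
strongly measurable, $f:[0,T]\to X$ is bounded and measurable, and each $Q(t,s)$
has finite trace.
\end{Hypothesis}

By uniform boundedness we may fix $M\geq1$ with $\|U(t,s)\|\leq M$ for all
$s\leq t$.

\begin{Hypothesis}\label{H2}
$U(t,s)(X)\subseteq Q^{1/2}(t,s)(X)$ whenever $0\leq s<t\leq T$.
\end{Hypothesis}

Thus $\Lambda(t,s)h$ is the unique vector orthogonal to $\ker Q(t,s)$ such that
\begin{equation}\label{factor}
U(t,s)h=Q^{1/2}(t,s)\Lambda(t,s)h ,
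\end{equation}
and $\Lambda(t,s)$ is bounded by the closed graph theorem.

\begin{Hypothesis}\label{H3}
For some $C_0,\theta>0$ we have $\|\Lambda(t,s)\|\leq C_0(t-s)^{-\theta}$
whenever $0\leq s<t\leq T$.
\end{Hypothesis}

\section{The evolution family $P_{s,t}$}

We begin with two lemmas that involve no smoothing. The first one shows, in
particular, that \eqref{u} is meaningful.

\begin{Lemma}\label{Le:continuity}
Assume Hypothesis \ref{H1}, and let $\varphi\in C_b(X)$,
$\psi\in C_b([0,t]\times X)$. Then the integrand in \eqref{u} is measurable in
$\sigma$, and $u$ is continuous in $[0,t]\times X$.
\end{Lemma}

\begin{proof}
We realize all the Gaussian measures on one probability space, by the usual
series for the stochastic convolution. For $s\leq\sigma$ set
\[
S_{s,\sigma}y:=\int_s^\sigma U(\sigma,r)B(r)y(r)\,dr,\qquad y\in L^2((0,T);X).
\]
Since $S_{s,\sigma}S_{s,\sigma}^*=Q(\sigma,s)$, this operator is
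Hilbert--Schmidt. Let $(y_j)$ be an orthonormal basis of $L^2((0,T);X)$ and let
$(\zeta_j)$ be independent standard normal variables. The series
$G_{s,\sigma}:=\sum_j\zeta_jS_{s,\sigma}y_j$ converges in mean square and has
law $\mathcal N_{0,Q(\sigma,s)}$, so that
\[
P_{s,\sigma}\psi(\sigma,\cdot)(x)=\E\,\psi(\sigma,m^x(\sigma,s)+G_{s,\sigma}).
\]
By the strong continuity of $U$, the vectors $m^x(\sigma,s)$ and
$S_{s,\sigma}y_j$ depend continuously on $(s,\sigma,x)$. Truncating the series,
we see that the expectation is a pointwise limit of continuous functions of
$\sigma$. Hence it is measurable.

For $s\leq s'\leq\sigma$ we have
\[
\E\|G_{s,\sigma}-G_{s',\sigma}\|^2=\|S_{s,\sigma}-S_{s',\sigma}\|_{HS}^2
=\int_s^{s'}\|U(\sigma,r)B(r)\|_{HS}^2\,dr,
\]
and the integral over all of $(0,\sigma)$ equals $\Tr Q(\sigma,0)<\infty$. So,
for fixed $\sigma$, the map $(s,x)\mapsto m^x(\sigma,s)+G_{s,\sigma}$ is
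continuous in probability, and $(s,x)\mapsto P_{s,\sigma}v(x)$ is continuous in
$[0,\sigma]\times X$ for every $v\in C_b(X)$. This settles the first term of
\eqref{u}. The second one is continuous by dominated convergence: if
$(s_j,x_j)\to(s,x)$, its integrands, extended by zero to $\sigma<s_j$, converge
for every $\sigma\neq s$.
\end{proof}

\begin{Lemma}\label{Le:preserve}
Assume Hypothesis \ref{H1}. For $\beta>0$ and $0\leq s\leq t\leq T$, the
operator $P_{s,t}$ maps $Z^\beta_b(X)$ into itself, with norm at most $M^\beta$.
\end{Lemma}

\begin{proof}
Let $U=U(t,s)$ and let $n,\gamma,p$ be as in \eqref{ngp}. Since
$m^{x+h}(t,s)=m^x(t,s)+Uh$, differentiation of \eqref{P} gives, for $k\leq n$,
\[
D^kP_{s,t}\varphi(x)(h_1,\ldots,h_k)
=\int_XD^k\varphi(m^x(t,s)+y)(Uh_1,\ldots,Uh_k)\,\mathcal N_{0,Q(t,s)}(dy).
\]
Hence $\|D^kP_{s,t}\varphi\|_\infty\leq M^k\|D^k\varphi\|_\infty$ and
$\|\delta^p_hD^nP_{s,t}\varphi\|_\infty
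\leq M^n\|\delta^p_{Uh}D^n\varphi\|_\infty$.
\end{proof}

The next theorem is the main step.

\begin{Theorem}\label{Th:smoothing}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $0\leq s<t\leq T$, and let
$\lambda>0$ satisfy $\lambda\geq\|\Lambda(t,s)\|$. Then $P_{s,t}$ maps $B_b(X)$
into $C^k_b(X)$ for every integer $k\geq0$. Moreover, for $0\leq\alpha\leq k$,
\begin{equation}\label{key}
\|D^kP_{s,t}\varphi\|_\infty\leq c\,\lambda^{k-\alpha}
\|\varphi\|_{C^\alpha_b(X)},\qquad\varphi\in C^\alpha_b(X),
\end{equation}
where $c$ depends only on $k,\alpha,M$. For $\alpha=0$ the estimate holds for
all $\varphi\in B_b(X)$.
\end{Theorem}

\begin{proof}
We omit $s$ and $t$ from the notation. For $k=0$ estimate \eqref{key} is obvious.

\smallskip
\noindent\emph{Step 1: splitting the noise.} Let $k\geq1$ and let
$h_1,\ldots,h_k$ be vectors of norm at most $1$, repetitions being allowed. Set
$\eps:=1/(\lambda\sqrt k)$ and $Vz:=\sum_iz_iUh_i$ for $z\in\R^k$. By
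\eqref{factor} and the Cauchy--Schwarz inequality,
\[
\eps^2\langle VV^*a,a\rangle
=\eps^2\sum_{i=1}^k\langle\Lambda h_i,Q^{1/2}a\rangle^2
\leq\langle Qa,a\rangle,\qquad a\in X .
\]
So $Q-\eps^2VV^*$ is nonnegative and has finite trace, and therefore it is the
covariance of a centered Gaussian vector $Y$ in $X$. Let
$\xi=(\xi_1,\ldots,\xi_k)$ be a standard Gaussian vector in $\R^k$, independent
of $Y$. Covariances add, so $Y+\eps V\xi$ has law $\mathcal N_{0,Q}$.

Fix $\varphi\in B_b(X)$ and $x\in X$. Let $\rho$ be the density of $\eps\xi$,
and let $F(w):=\E\,\varphi(m^x+Y+Vw)$, a bounded Borel function on $\R^k$. Then
\begin{equation}\label{convolution}
P\varphi\Big(x+\sum_{i=1}^kz_ih_i\Big)
=\E\,\varphi\big(m^x+Y+V(z+\eps\xi)\big)=\int_{\R^k}F(w)\rho(w-z)\,dw .
\end{equation}
This is a $C^\infty$ function of $z$. At $z=0$ we have
$\partial_{z_1}\cdots\partial_{z_k}\,\rho(w-z)=\eps^{-2k}w_1\cdots w_k\,\rho(w)$,
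whence
\begin{equation}\label{identity}
\partial_{h_1}\cdots\partial_{h_k}P\varphi(x)
=\eps^{-k}\,\E\big[\xi_1\cdots\xi_k\,\varphi(m^x+Y+\eps V\xi)\big].
\end{equation}

\smallskip
\noindent\emph{Step 2: bounded data.} By \eqref{convolution}, $P\varphi$ is
$C^\infty$ on every finite dimensional affine subspace of $X$. Hence
$J_k(x)(h_1,\ldots,h_k):=\partial_{h_1}\cdots\partial_{h_k}P\varphi(x)$ is
defined for all $h_i\in X$, and it is a symmetric $k$-linear form. By
\eqref{identity} its norm is at most $c_k:=(\lambda\sqrt k)^k\|\varphi\|_\infty$.
Put $J_0:=P\varphi$. Taylor's formula for the functions
$r\mapsto J_k(x+rh)(h_1,\ldots,h_k)$ gives
\[
\|J_k(x+h)-J_k(x)-J_{k+1}(x)(h,\cdot)\|\leq\tfrac12c_{k+2}\|h\|^2,\qquad k\geq0 .
\]
Thus $J_{k+1}$ is the Fr\'echet derivative of $J_k$. So $P\varphi\in C^k_b(X)$
for every $k$, and \eqref{key} holds for $\alpha=0$.

\smallskip
\noindent\emph{Step 3: H\"older data.} Let $0<\alpha\leq k$ and
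$\varphi\in C^\alpha_b(X)$. The Taylor polynomial $\pi_y$ of $\varphi$ at $y$,
of order $\lceil\alpha\rceil-1<k$, satisfies
\[
|\varphi(y+v)-\pi_y(v)|\leq\|\varphi\|_{C^\alpha_b(X)}\|v\|^\alpha,
\qquad y,v\in X .
\]
As a polynomial in $\xi$, $\pi_y(\eps V\xi)$ has degree less than $k$. Each of
its monomials therefore misses some $\xi_i$, and
$\E[\xi_1\cdots\xi_k\,\pi_y(\eps V\xi)]=0$ for every fixed $y$. In
\eqref{identity} we integrate first with respect to $\xi$ and subtract this
polynomial, with $y=m^x+Y$. We get
\[
|D^kP\varphi(x)(h_1,\ldots,h_k)|\leq
\eps^{\alpha-k}M^\alpha\|\varphi\|_{C^\alpha_b(X)}\,
\E\big[|\xi_1\cdots\xi_k|\,(|\xi_1|+\cdots+|\xi_k|)^\alpha\big],
\]
which is \eqref{key}.
\end{proof}

Identity \eqref{identity} also contains the explicit formula of
\cite[Theorem 2.6]{CL}. We derive it for completeness; Section 3 does not use it.
Keep the above notation, and let $(e_j)$ be an orthonormal basis of $X$ with
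$Qe_j=q_je_j$. The series
\[
\ell_h(y):=\sum_{j:\,q_j>0}q_j^{-1/2}\langle\Lambda h,e_j\rangle\langle y,e_j\rangle
\]
converges in $L^2(X,\mathcal N_{0,Q})$. Its sum is denoted by
$\langle\Lambda h,Q^{-1/2}y\rangle$ in \cite{CL}.

\begin{Corollary}
Assume Hypotheses \ref{H1} and \ref{H2}. For $\varphi\in B_b(X)$, $k\geq1$ and
$s<t$,
\[
D^kP_{s,t}\varphi(x)(h_1,\ldots,h_k)=\int_X\varphi(m^x+y)
\sum_{\mathcal P}(-1)^{|\mathcal P|}
\prod_{\{i,j\}\in\mathcal P}\langle\Lambda h_i,\Lambda h_j\rangle
\prod_{i\notin\bigcup\mathcal P}\ell_{h_i}(y)\;\mathcal N_{0,Q}(dy),
\]
where $\mathcal P$ runs over all families, possibly empty, of disjoint pairs in
$\{1,\ldots,k\}$.
\end{Corollary}

\begin{proof}
We may assume $\|h_i\|\leq1$. The variables $G:=Y+\eps V\xi$ and
$\eta_i:=\xi_i/\eps-\ell_{h_i}(G)$ are centered and jointly Gaussian. For
$a\in X$ we have
$\E[\eta_i\langle G,a\rangle]
=\langle Uh_i,a\rangle-\langle Q^{1/2}\Lambda h_i,a\rangle=0$,
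so $(\eta_1,\ldots,\eta_k)$ is independent of $G$. For $i\neq j$ it follows that
$0=\eps^{-2}\E[\xi_i\xi_j]=\E[\eta_i\eta_j]+\langle\Lambda h_i,\Lambda h_j\rangle$.
Now expand the weight
$\eps^{-k}\xi_1\cdots\xi_k=\prod_i(\ell_{h_i}(G)+\eta_i)$ in \eqref{identity},
and integrate out the $\eta_i$ by Isserlis' formula \cite{Is}: the mean of a
product of centered jointly Gaussian variables is the sum, over all partitions of
the factors into pairs, of the products of the covariances of the pairs.
\end{proof}

\section{Schauder type theorems}

For $0\leq\alpha<1$ the following statement is \cite[Theorem 3.3]{CL} if
$\beta\notin\N$, and \cite[Theorem 3.4]{CL} if $\beta\in\N$.

\begin{Theorem}\label{Th:main}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. Let $\alpha\geq0$,
$\beta:=\alpha+1/\theta$ and $0<t\leq T$. Let $\varphi\in Z^\beta_b(X)$, and let
$\psi\in C_b([0,t]\times X)$ satisfy
\[
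K:=\sup_{0\leq\sigma\leq t}\|\psi(\sigma,\cdot)\|_{C^\alpha_b(X)}<\infty .
\]
Then the function $u$ in \eqref{u} belongs to $Z^{0,\beta}_b([0,t]\times X)$, and
\begin{equation}\label{Schauder}
\sup_{0\leq s\leq t}\|u(s,\cdot)\|_{Z^\beta_b(X)}
\leq C\big(\|\varphi\|_{Z^\beta_b(X)}+K\big),
\end{equation}
where $C$ depends only on $\alpha,\theta,C_0,M,T$.
\end{Theorem}

\begin{proof}
Let $n,\gamma,p$ be as in \eqref{ngp}, and note that
$\theta(n-\alpha)=1-\theta\gamma$.

\smallskip
\noindent\emph{Step 1: the estimate.} Lemma \ref{Le:preserve} takes care of
$P_{s,t}\varphi$. For fixed $s<t$ it remains to consider
\[
v:=\int_0^{t-s}v_r\,dr,\qquad v_r:=P_{s,s+r}\psi(s+r,\cdot).
\]
Theorem \ref{Th:smoothing}, with $\lambda=C_0r^{-\theta}$ and with
$\min\{\alpha,k\}$ in place of $\alpha$, gives
\begin{equation}\label{vr}
\|D^kv_r\|_\infty\leq CK\,r^{-\theta\max\{k-\alpha,0\}},\qquad 0\leq k\leq n+p .
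\end{equation}
For $k\leq n$ this is integrable over $(0,T)$. So $v\in C^n_b(X)$, its
derivatives may be taken under the integral sign, and $\|v\|_{C^n_b(X)}\leq CK$.

Fix $h\neq0$ and set $\tau:=\|h\|^{1/\theta}$. Since $n+p>\alpha$, the mean value
theorem and \eqref{vr} give
\[
\|\delta^p_hD^nv_r\|_\infty\leq\|h\|^p\|D^{n+p}v_r\|_\infty
\leq CK\|h\|^p\,r^{-1-\theta(p-\gamma)} .
\]
As $p>\gamma$, the integral of the right-hand side over $(\tau,\infty)$ is a
constant times $K\|h\|^\gamma$. For $r\leq\tau$ we use instead
\begin{equation}\label{small}
\|\delta^p_hD^nv_r\|_\infty\leq2\|\delta_hD^nv_r\|_\infty\leq
\begin{cases}
CK\,r^{\theta\gamma-1}&\text{if }n\geq\alpha,\\
CK\,\|h\|^{\alpha-n}&\text{if }n<\alpha .
\end{cases}
\end{equation}
The first line is \eqref{vr} with $k=n$. In the second case
$n<\alpha<\beta\leq n+1$, and the bound is Lemma \ref{Le:preserve} in the space
$Z^\alpha_b(X)=C^\alpha_b(X)$. In both cases the integral of the right-hand side
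over $(0,\tau)$ is again a constant times $K\|h\|^\gamma$. Hence
$\|\delta^p_hD^nv\|_\infty\leq CK\|h\|^\gamma$, and \eqref{Schauder} follows.

\smallskip
\noindent\emph{Step 2: joint continuity of the derivatives.} By Lemma
\ref{Le:continuity}, $u$ is continuous. Let $1\leq k\leq n$ and
$h_1,\ldots,h_{k-1},h\in X$, and suppose that
$w(s,x):=D^{k-1}u(s,x)(h_1,\ldots,h_{k-1})$ is continuous. For $\eps>0$,
\[
\frac{w(s,x+\eps h)-w(s,x-\eps h)}{2\eps}-\partial_hw(s,x)
=\frac1{2\eps}\int_0^\eps(\delta^2_{rh}\partial_hw)(s,x-rh)\,dr .
\]
By \eqref{Schauder} the right-hand side is $O(\eps)$ if $k<n$ and
$O(\eps^\gamma)$ if $k=n$, uniformly in $(s,x)$. So $\partial_hw$ is a uniform
limit of continuous functions. Taking $k=1,\ldots,n$ in turn, we obtain
$u\in Z^{0,\beta}_b([0,t]\times X)$.
\end{proof}

\section{An example}

A variant of the diagonal example of \cite[Sect.~4]{CL} shows that both cases in
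\eqref{small} occur. Let $(e_j)_{j\geq1}$ be an orthonormal basis of $X$, let
$\kappa\geq0$, and take
\[
A(t)e_j=-a_j(t)e_j,\qquad B(t)e_j=b_j(t)e_j,\qquad f=0,
\]
with continuous coefficients such that $a_j(t)\geq j^2$ and
$j^{-2\kappa}\leq b_j(t)\leq2$. Then $U(t,s)$ and $Q(t,s)$ are diagonal, with
eigenvalues
\[
u_j=e^{-\int_s^ta_j}\leq1,\qquad
q_j=\int_s^te^{-2\int_r^ta_j}\,b_j(r)^2\,dr\leq\frac2{j^2},
\]
so Hypothesis \ref{H1} holds. There is $c>0$ such that $e^{2y}\geq cy^{2\kappa}$
for all $y>0$, and therefore
\[
\frac{q_j}{u_j^2}\geq j^{-4\kappa}\int_0^{t-s}e^{2j^2r}\,dr
\geq\frac{c}{1+2\kappa}\,(t-s)^{1+2\kappa}.
\]
Since $\Lambda(t,s)e_j=u_jq_j^{-1/2}e_j$, Hypotheses \ref{H2} and \ref{H3} hold
with $\theta=1/2+\kappa$.

For $\kappa=0$, Theorem \ref{Th:main} gives a gain of two derivatives, and the
first line of \eqref{small} applies. For $\kappa=3/2$ and $\alpha=1/2$ it gives a
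bound in the Zygmund space $Z^1_b(X)$. Here $n=0<\alpha$, and the second line
applies.

\end{document}
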